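\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\qq}{\mathfrak q}
\newcommand{\pp}{\mathfrak p}
\newcommand{\sfd}{\mathsf d}
\newcommand{\PP}{\mathsf P}
\newcommand{\CD}{\mathsf{CD}}
\newcommand{\AVR}{\mathsf{AVR}}
\newcommand{\eps}{\varepsilon}
\newcommand{\jb}[1]{\langle #1\rangle}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\vol}{Vol}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Isoperimetric rigidity without reversibility]{The equality case of the Finsler isoperimetric inequality without reversibility}
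\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all sets of finite measure that attain equality in the sharp isoperimetric inequality on a forward-complete measured Finsler manifold with non-negative weighted Ricci curvature and Euclidean volume growth. No bound on the reversibility is assumed. These sets are forward balls whose centre lies in the backward completion of the manifold. The centre is a point of the manifold if the set is bounded, or if the manifold is backward-complete.

Ideal centres do occur. For every $n\ge4$ we construct a smooth forward-complete example on $\R^n$ in which equality is attained for every volume, but never by a ball or by any bounded set.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

Among the subsets of Euclidean space with a given volume, balls, and only balls, have least perimeter. The corresponding inequality survives under non-negative Ricci curvature, with a constant governed by the volume of large balls. See \cite{AFM,Br} for Riemannian manifolds, and Balogh--Krist\'aly \cite{BK} for $\CD(0,N)$ metric measure spaces. Cavalletti and Manini \cite{CM} showed that, in essentially non-branching spaces, bounded sets attaining equality are balls. In $\mathsf{RCD}(0,N)$ spaces the boundedness is automatic \cite{APPV}.

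On a measured Finsler manifold $(X,F,\mm)$ the distance $\sfd$ need not be symmetric. The asymmetry is measured by the reversibility constant $\Lambda_F=\sup_{v\ne0}F(-v)/F(v)\in[1,\infty]$. Write $B^+(x,r)=\{\sfd(x,\cdot)<r\}$ and $B^-(x,r)=\{\sfd(\cdot,x)<r\}$. We work under the following assumption.
\begin{enumerate}
\item[(H)] $(X,F,\mm)$ is forward-complete, its boundary is empty or locally forward convex, it satisfies $\CD(0,N)$ for some $N\in(1,\infty)$, and
\[
\theta:=\omega_N\AVR_X=\lim_{r\to\infty}r^{-N}\mm(B^+(x,r))>0 .
\]
\end{enumerate}

\begin{theorem}[{Manini \cite[Theorems 1.3 and 1.4]{Ma}}]\label{T:manini}
Under \textup{(H)}, every bounded Borel set $E$ satisfies
\begin{equation}\label{E:iso}
\PP(E)\ge N\theta^{\frac1N}\mm(E)^{\frac{N-1}{N}} .
\end{equation}
If $\Lambda_F<\infty$ and equality holds for a bounded set $E$ of positive measure, then $E$ is a forward ball up to a null set, and $\mm$ disintegrates along the rays issuing from its centre with density $N\theta t^{N-1}$.
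\end{theorem}

Li and Xia \cite[Theorem 3.1]{LX} observed that \eqref{E:iso} holds for all sets of finite measure. On manifolds without boundary and with $\Lambda_F<\infty$, they also proved that sets attaining equality are bounded. Finite reversibility is likewise assumed in the rigidity theorems for the Finsler--Sobolev inequalities in \cite{Kr,LX}. It is thus natural to ask whether the rigidity in Theorem~\ref{T:manini} holds under (H) alone, as the inequality does. This paper answers that question.

\subsection{The results}

Optimal sets are described by the following class of functions.

\begin{definition}
A function $u:X\to[0,\infty)$ is a \emph{cone function} if $u(y)-u(x)\le\sfd(x,y)$ for all $x,y\in X$, and $\mm(\{u<r\})=\theta r^N$ for all $r>0$.
\end{definition}

\begin{theorem}\label{T:main}
Assume \textup{(H)}. Let $E$ be a Borel set with $0<\mm(E)<\infty$, and put $\rho=(\mm(E)/\theta)^{1/N}$. Then $E$ attains equality in \eqref{E:iso} if and only if $E=\{u<\rho\}$, up to a null set, for some cone function $u$. In this case the following hold.
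\begin{enumerate}
\item[(i)] The function $u$ is unique, and $\sfd(o_k,\cdot)\to u$ locally uniformly whenever $u(o_k)\to0$.
\item[(ii)] There are a probability measure $\qq$ and unit-speed minimal geodesics $\gamma_\alpha:(0,\infty)\to X$ with $u(\gamma_\alpha(t))=t$ such that
\[
\mm=\int(\gamma_\alpha)_\#\bigl(N\theta t^{N-1}dt\bigr)\,\qq(d\alpha).
\]
\item[(iii)] One has $u=\sfd(o,\cdot)$ and $E=B^+(o,\rho)$ for a unique $o\in X$, as soon as one of these conditions holds:
\textup{(a)} $E$ is bounded;
\textup{(b)} $X$ is backward-complete;
\textup{(c)} $\inf_{x\in X}\mm(B^-(x,1))>0$.
\end{enumerate}
\end{theorem}

By (a), the hypothesis $\Lambda_F<\infty$ can be deleted from Theorem~\ref{T:manini}. Since $\Lambda_F<\infty$ implies (b), the boundedness theorem of Li and Xia is a special case. Condition (c) holds whenever the backward asymptotic volume ratio is positive. In general, (i) shows that a subsequence of $(o_k)$ is backward Cauchy, so $E$ is a ball centred at a point of the backward completion.

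Our second result shows that this point may lie outside $X$, even when there is no boundary. The answer to the question above is therefore negative.

\begin{theorem}\label{T:example}
For every $n\ge4$ there is $N_0>n$ with the following property. For every $N\ge N_0$ there are a smooth, strongly convex, forward-complete Finsler structure $F$ on $\R^n$ and a smooth positive measure $\mm$ such that $\Ric_N\ge0$, $\theta>0$, and
\begin{enumerate}
\item[(i)] equality in \eqref{E:iso} is attained by open sets of every finite positive measure;
\item[(ii)] the inequality is strict for every bounded set of positive measure, and in particular for every forward ball.
\end{enumerate}
\end{theorem}

As a by-product, $\Ric_N\ge0$ and forward completeness do not imply backward completeness. We do not know whether ideal centres occur without boundary for $n\in\{2,3\}$, or for $N$ close to $n$.

The proof of Theorem~\ref{T:main} starts from the idea, due to \cite{CM,Ma}, of localizing the set against a large ball. We then depart from those papers in two ways. On each needle we use only the last point of the set, where the boundary is crossed forwards, so that $\Lambda_F$ never appears. Moreover, we pass to the limit in the distribution of the Kantorovich potential, and not in the disintegrations. Inequality \eqref{E:iso} for the sublevel sets of the potential then reverses Jensen's inequality, and this forces rigidity.

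For Theorem~\ref{T:example} we foliate a weighted Riemannian cone, with its vertex and boundary removed. We keep the metric in the directions that cross the leaves away from the boundary, and make crossing in the opposite direction very slow. The slow metric is inspired by the warped products with shrinking fibres of Nabonnand \cite{Na} and Wei \cite{We}, and by the non-proper Busemann functions of Pan and Wei \cite{PW}. The main task is to join the two metrics inside each cotangent space with $\Ric_N\ge0$, although their ratio is unbounded.

Section~\ref{S:prelim} collects the results we quote. Sections~\ref{S:loc}--\ref{S:ball} prove Theorem~\ref{T:main}, and Section~\ref{S:example} proves Theorem~\ref{T:example}.

\section{Preliminaries}\label{S:prelim}

\subsection{Finsler geometry}
Our setting is that of \cite[Section 2]{Ma}. The manifold $X$ is connected, its boundary is Lipschitz, and $\mm$ has a smooth positive density. The boundary is locally forward convex if minimal geodesics between interior points avoid it. Forward (backward) completeness is equivalent to compactness of the closed forward (backward) balls. Under (H), bounded therefore means relatively compact.

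We call $v:X\to\R$ \emph{$1$-Lipschitz} if $v(y)-v(x)\le\sfd(x,y)$ for all $x,y$; the sign is opposite to that in \cite{Ma}. Such functions are locally equicontinuous. We write $\sfd(K,y)=\inf_{x\in K}\sfd(x,y)$ and $B^+(K,\eps)=\{\sfd(K,\cdot)<\eps\}$.

\subsection{Perimeter}
Let $|\partial f|(x)=\limsup_{y\to x}(f(x)-f(y))_+/\sfd(x,y)$. For $\Omega$ open, $\PP(E;\Omega)$ is the infimum of $\liminf_j\int_\Omega|\partial f_j|\,d\mm$ over locally Lipschitz $f_j\to\mathbf 1_E$ in $L^1_{\rm loc}(\Omega)$. Set $\PP(E)=\PP(E;X)$ and
\[
\mm^+(K)=\liminf_{\eps\to0}\eps^{-1}\mm(B^+(K,\eps)\setminus K).
\]
We use two facts from \cite[Theorem B.5 and Lemma 8.1]{Ma}. Neither needs $\Lambda_F<\infty$.
\begin{enumerate}
\item[(P1)] If $\mm(E)<\infty$, there are compact sets $K_j$ with $\mm(K_j\triangle E)\to0$ and $\limsup_j\mm^+(K_j)\le\PP(E)$.
\item[(P2)] If $\Omega$ is open, connected and of finite measure, and $\PP(E;\Omega)=0$, then $\mm(\Omega\cap E)=0$ or $\mm(\Omega\setminus E)=0$.
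\end{enumerate}
Since $\mm^+\ge\PP$, (P1) extends \eqref{E:iso} to all sets of finite measure.

\subsection{The Curvature-Dimension condition}
Let $Z_t(K_0,K_1)$ be the set of $t$-intermediate points of minimal geodesics from $K_0$ to $K_1$. For non-empty compact sets, $\CD(0,N)$ gives the Brunn--Minkowski inequality
\begin{equation}\label{E:BM}
\mm(Z_t(K_0,K_1))^{1/N}\ge(1-t)\mm(K_0)^{1/N}+t\,\mm(K_1)^{1/N};
\end{equation}
see \cite[Section 2.3]{Ma}. Taking one of the sets to be a point shows that both functions $r\mapsto r^{-N}\mm(B^\pm(x,r))$ are non-increasing. Hence backward balls have finite measure, and
\begin{equation}\label{E:BG}
\mm(B^+(x,r))\ge\theta r^N .
\end{equation}

On a forward-complete $n$-manifold without boundary, $\CD(0,N)$ is equivalent to $\Ric_N\ge0$ \cite{Oh09}. For $N>n$,
\begin{equation}\label{E:RicN}
\Ric_N=\Ric+\dot S-\frac{S^2}{N-n},\qquad S=-\frac{d}{dt}\log\Bigl(J\sqrt{\det H_{pp}}\Bigr).
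\end{equation}
Here $H=\frac12(F^*)^2$, $\mm=J\,dq$ in local coordinates, and time derivatives are taken along geodesics.

\subsection{Localization}
A \emph{needle} of a $1$-Lipschitz function $v$ is a maximal non-degenerate curve $\gamma:I\to X$ with $v(\gamma(t))=t$ and $\sfd(\gamma(s),\gamma(t))=t-s$ for $s\le t$. Let $\mathcal T$ be the set of points lying on exactly one needle. The next theorem is due to Ohta \cite{Oh18}, after Klartag \cite{Kl} and Cavalletti--Mondino \cite{CMo}. We use it in the form given in \cite[Section 2.4]{Ma}, which involves no bound on $\Lambda_F$.

\begin{theorem}\label{T:loc}
Assume \textup{(H)}. The points lying on more than one needle form a null set. There are a measurable map $\mathfrak Q$ sending each point of $\mathcal T$ to the label $\alpha$ of its needle $\gamma_\alpha:I_\alpha\to X$, and a disintegration
\[
\mm\llcorner_{\mathcal T}=\int\mm_\alpha\,\qq(d\alpha),\qquad \mm_\alpha=(\gamma_\alpha)_\#(h_\alpha\,dt),
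\]
with $h_\alpha^{1/(N-1)}$ concave on $I_\alpha$. Suppose further that $f$ is bounded, has compact support and zero mean, and that $v$ minimizes $\int fv\,d\mm$ among $1$-Lipschitz functions. Then $f=0$ a.e.\ outside $\mathcal T$, and $\int f\,d\mm_\alpha=0$ for $\qq$-a.e.\ $\alpha$.
\end{theorem}

\section{Localization of the measure and of the Minkowski content}\label{S:loc}

In Sections~\ref{S:loc}--\ref{S:ball} we assume (H) and rescale $F$ and $\mm$ so that $\theta=\rho=1$. Put
\[
\chi(t)=(1+t)^{N-1}\mathbf 1_{[-1,0]}(t).
\]

\begin{proposition}\label{P:loc}
Let $K$ be compact with $\mm(K)>0$ and $\mm^+(K)<\infty$. Let $a\in[1,2]$ satisfy $a>\mm(K)$. Then there are a $1$-Lipschitz function $v$ and a measure $\nu$ on $\R$ such that
\begin{gather}
N\mm(K)/a\le\nu(\R)\le\mm^+(K),\label{E:mass}\\
\|v_\#(\mm\llcorner_K)-\chi*\nu\|_{TV}\le C_N\bigl((2a-1)\mm^+(K)-N\mm(K)\bigr).\label{E:TV}
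\end{gather}
Moreover, for every continuous $\varphi:\R\to[0,1]$,
\begin{equation}\label{E:shell}
\liminf_{\eps\to0}\frac1\eps\int_{B^+(K,\eps)\setminus K}\varphi(v)\,d\mm\le\int\varphi\,d\nu+\mm^+(K)-\nu(\R).
\end{equation}
\end{proposition}

\begin{proof}
Let $D=\diam K$ and $T_R=\{2D\le\sfd(K,\cdot)\le R\}$. Since $\mm(T_R)/R^N\to1$, we can fix $R$ so large that
\[
\mm(K)\,(R+D+\sqrt R)^N\le a\,\mm(T_R),\qquad aR^{-(N-1)/2}<\tfrac12 .
\]
Let $f=\mathbf 1_K-\frac{\mm(K)}{\mm(T_R)}\mathbf 1_{T_R}$, and let $v$ be a minimizer as in Theorem~\ref{T:loc}, with $\min_Kv=0$. The function $\min_{x\in K}(v(x)+\sfd(x,\cdot))$ is $1$-Lipschitz, is not smaller than $v$, and equals $v$ on $K$. It is therefore a minimizer too, and we take it as $v$. Then
\[
0\le v\le D\ \text{ on }K,\qquad 2D\le v\le R+D\ \text{ on }T_R .
\]

Consider only the needles with $\mm_\alpha(K)>0$. Almost every such needle also charges $T_R$. Hence $b_\alpha=\max\{t:\gamma_\alpha(t)\in K\}$ is an interior point of $I_\alpha$, and $h_\alpha(b_\alpha)>0$. Define
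\[
\chi_\alpha(t)=\mathbf 1_K(\gamma_\alpha(b_\alpha+t))\frac{h_\alpha(b_\alpha+t)}{h_\alpha(b_\alpha)},\qquad \lambda_\alpha=N\int\chi_\alpha\,dt ,
\]
with $\chi_\alpha=0$ off the needle.

We first estimate $\chi_\alpha$. By concavity there is $\kappa\in\R$ with $h_\alpha(b_\alpha+t)\le h_\alpha(b_\alpha)(1+\kappa t)_+^{N-1}$. Put $\hat\kappa=\max\{\kappa,R^{-1/2}\}$. The identity $\int f\,d\mm_\alpha=0$ gives
\[
\lambda_\alpha\le\frac{N\mm(K)}{\mm(T_R)}\int_0^{R+D}(1+\hat\kappa t)^{N-1}dt
\le\frac{\mm(K)}{\mm(T_R)}\,\hat\kappa^{N-1}(R+D+\hat\kappa^{-1})^N\le a\hat\kappa^{N-1}.
\]
Suppose $\lambda_\alpha\ge\frac12$. Then $\hat\kappa=\kappa$, and $\chi_\alpha\le\chi^\kappa:=(1+\kappa t)_+^{N-1}\mathbf 1_{\{t\le0\}}$. Since $\int\chi^\kappa=1/(N\kappa)$, we get
\[
\lambda_\alpha\le\kappa^{-1}\le(a/\lambda_\alpha)^{1/(N-1)},\qquad
N\|\chi_\alpha-\chi\|_{L^1}\le(\kappa^{-1}-\lambda_\alpha)+|\kappa^{-1}-1| .
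\]
It follows that
\begin{equation}\label{E:1D}
\lambda_\alpha\le a,\qquad \|\chi_\alpha-\chi\|_{L^1}\le C_N\bigl((a-\lambda_\alpha)+(a-1)\bigr).
\end{equation}
For $\lambda_\alpha<\frac12$ these two bounds are trivial.

Let $\pp(d\alpha)=h_\alpha(b_\alpha)\qq(d\alpha)$, and let $\nu$ be the image of $\pp$ under $\alpha\mapsto b_\alpha$. The points $\gamma_\alpha(t)$ with $b_\alpha<t<b_\alpha+\eps$ lie in $B^+(K,\eps)\setminus K$. By Fatou's lemma,
\[
\liminf_{\eps\to0}\frac1\eps\int_{B^+(K,\eps)\setminus K}(1-\varphi(v))\,d\mm\ge\int(1-\varphi)\,d\nu .
\]
For $\varphi=0$ this is the upper bound in \eqref{E:mass}. Along a sequence of $\eps$ realizing $\mm^+(K)$ it gives \eqref{E:shell}. Finally, $\int\lambda_\alpha\,d\pp=N\mm(K)$, and $v_\#(\mm\llcorner_K)$ has density $\int\chi_\alpha(\cdot-b_\alpha)\,d\pp$. Integrating \eqref{E:1D} against $\pp$ yields the lower bound in \eqref{E:mass}, and \eqref{E:TV}.
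\end{proof}

\section{Passage to the limit}\label{S:limit}

\begin{proposition}\label{P:limit}
Let $\mm(E)=1$ and $\PP(E)=N$. There is a $1$-Lipschitz function $v$ such that $\mm(E\cap\{v\le c\})=c^N$ for $c\in[0,1]$, and $\PP(E;\Omega)=0$ for every open set $\Omega$ whose closure is a compact subset of $\{v<1\}$.
\end{proposition}

\begin{proof}
\emph{Step 1: compactness.}
Take $K_j$ from (P1) and $a_j\to1$ with $a_j>\max\{1,\mm(K_j)\}$. Let $v_j,\nu_j$ be given by Proposition~\ref{P:loc}. By \eqref{E:mass}, both $\nu_j(\R)$ and $\mm^+(K_j)$ tend to $N$. Add constants to $v_j$, and translate $\nu_j$ accordingly, so that all $v_j$ vanish at one fixed point. Along a subsequence $v_j\to v$ locally uniformly. Hence $(v_j)_\#(\mm\llcorner_{K_j})\to v_\#(\mm\llcorner_E)$ against bounded continuous functions. Since $\chi$ has compact support, \eqref{E:TV} shows that $(\nu_j)$ is tight. Passing to a further subsequence, $\nu_j\to N\bar\nu$ for a probability measure $\bar\nu$, and
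\begin{equation}\label{E:conv}
v_\#(\mm\llcorner_E)=N\chi*\bar\nu .
\end{equation}

\emph{Step 2: the sublevel sets.}
Fix $c\in\R$ and $\tau>0$. Let $\varphi$ equal $1$ on $(-\infty,c]$, vanish on $[c+\tau,\infty)$, and be affine in between. Put $f_{j,\eps}=(1-\sfd(K_j,\cdot)/\eps)_+$. Almost everywhere,
\[
\bigl|\partial\bigl(f_{j,\eps}\varphi(v_j)\bigr)\bigr|\le\eps^{-1}\varphi(v_j)\mathbf 1_{B^+(K_j,\eps)\setminus K_j}+\tau^{-1}f_{j,\eps}\mathbf 1_{\{c\le v_j\le c+\tau\}} .
\]
The measure in \eqref{E:conv} has no atoms. So \eqref{E:shell} gives
\[
\limsup_{j\to\infty}\liminf_{\eps\to0}\int\bigl|\partial\bigl(f_{j,\eps}\varphi(v_j)\bigr)\bigr|\,d\mm
\le N\int\Bigl(\varphi(b)+\frac1\tau\int_c^{c+\tau}\chi(t-b)\,dt\Bigr)\bar\nu(db).
\]
As $\tau\to0$, the last integrand converges boundedly to $g_c(b)^{N-1}$, where $g_c(b)=\min\{1,(1+c-b)_+\}$. A diagonal argument and \eqref{E:conv} now give
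\[
\PP(E\cap\{v\le c\})\le N\int g_c^{N-1}d\bar\nu,\qquad \mm(E\cap\{v\le c\})=\int g_c^N\,d\bar\nu .
\]
By \eqref{E:iso}, $\int g_c^{N-1}d\bar\nu\ge(\int g_c^Nd\bar\nu)^{(N-1)/N}$. Jensen's inequality goes the other way, so $g_c$ is constant $\bar\nu$-a.e. This holds for every $c$, hence $\bar\nu$ is a Dirac mass. After adding a constant to $v$ and to the $v_j$, we have $\bar\nu=\delta_1$. The first claim follows.

\emph{Step 3: the perimeter.}
Choose $c<1$ with $\overline\Omega\subset\{v<c\}$, and let $\tau=1-c$. Then $\varphi(v_j)=1$ on $\Omega$ for large $j$, while $\int\varphi\,d\bar\nu=0$. By \eqref{E:shell}, $\lim_j\liminf_\eps\int_\Omega|\partial f_{j,\eps}|\,d\mm=0$. Thus $\PP(E;\Omega)=0$.
\end{proof}

\section{Optimal sets are generalized balls}\label{S:ball}

\subsection{The cone function}

\begin{proposition}\label{P:cone}
A set $E$ with $\mm(E)=1$ has $\PP(E)=N$ if and only if $E=\{u<1\}$, up to a null set, for a cone function $u$.
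\end{proposition}

\begin{proof}
Let $u$ be a cone function. The slope of $\min\{1,(1+\eps-u)_+/\eps\}$ is at most $1/\eps$ on $\{1\le u\le1+\eps\}$ and vanishes elsewhere. So $\PP(\{u<1\})\le N$, and \eqref{E:iso} gives equality.

Conversely, let $v$ be as in Proposition~\ref{P:limit}. Choose $o_k$ in the support of $\mm\llcorner_E$ with $v(o_k)\to0$, and fix $r<1$. For large $k$, the ball $B^+(o_k,r)$ has compact closure in $\{v<1\}$. It is connected and meets $E$ in positive measure. By (P2), up to a null set,
\begin{equation}\label{E:inside}
B^+(o_k,r)\subset E\cap\{v\le r+v(o_k)\}.
\end{equation}
Thus $\limsup_k\mm(B^+(o_k,r))\le r^N$ for $r<1$. By monotonicity of the volume ratio, this holds for all $r>0$.

By \eqref{E:BG} and \eqref{E:inside}, the balls $B^+(o_k,\frac12)$ eventually meet a fixed compact set. Hence a subsequence of $\sfd(o_k,\cdot)$ converges locally uniformly to a $1$-Lipschitz function $u\ge0$. Fatou's lemma gives $\mm(\{u<r\})\le r^N$ for all $r$. The reverse Fatou lemma, applied in the set $E$ of finite measure, gives $\mm(E\cap\{u\le r\})\ge r^N$ for $r<1$. Therefore $E=\{u<1\}$ up to a null set, and $\inf u=0$. Finally $B^+(x,r-u(x))\subset\{u<r\}$, so letting $u(x)\to0$ in \eqref{E:BG} yields $\mm(\{u<r\})\ge r^N$.
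\end{proof}

\subsection{Localization of the whole space and existence of the centre}

\begin{proof}[Proof of Theorem~\ref{T:main}]
The equivalence is Proposition~\ref{P:cone}. Let $u$ be a cone function, and let $u(o_k)\to0$.

\emph{Convergence.}
We have $\sfd(o_k,\cdot)\ge u-u(o_k)$, so $B^+(o_k,r)\subset\{u<r+u(o_k)\}$. With \eqref{E:BG} this gives $\mm(\{u<r\}\setminus B^+(o_k,r))\to0$. If $u(x)<r$ and $\eps>0$, the non-empty open set $\{u<r\}\cap B^-(x,\eps)$ therefore meets $B^+(o_k,r)$ for large $k$. Then $\sfd(o_k,x)<r+\eps$. So $\sfd(o_k,\cdot)\to u$ pointwise, and locally uniformly by equicontinuity.

\emph{Disintegration.}
For $K$ compact and $t\in(0,1)$, let $K_t$ be the set of $x$ for which some $y\in K$ satisfies $u(x)=tu(y)$ and $\sfd(x,y)=(1-t)u(y)$. By \eqref{E:BM}, the sets $Z_t(\{o_k\},K)$ have measure at least $t^N\mm(K)$. They lie in one sublevel set of $u$, which has finite measure. A point belonging to infinitely many of them lies in $K_t$. Hence
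\[
\mm(K_t)\ge t^N\mm(K).
\]
Let $K$ exhaust $\{u<r\}$. Then almost every point of $\{u<tr\}$ lies on a needle of $u$, so $\mathcal T$ has full measure.

Let $X_S=\mathfrak Q^{-1}(S)$, for a measurable set $S$ of labels. If $K\subset X_S\cap\{u<r\}$, then $K_t\cap\mathcal T\subset X_S\cap\{u<tr\}$. So $r^{-N}\mm(X_S\cap\{u<r\})$ is non-increasing in $r$. The same holds for the complement of $S$, and the two ratios add up to $1$. Both are therefore constant; call the first one $\qq(S)$. This says that $(\mathfrak Q,u)_\#\mm=\qq\otimes Nt^{N-1}dt$. Since $(\mathfrak Q,u)$ is injective on $\mathcal T$, we obtain (ii).

\emph{Uniqueness.}
Let $u'$ be another cone function for $E$. By continuity, $u'\le1$ on $\{u<1\}$. Following the rays of $u$ from level $1$, we get $u'\le u$ a.e.\ outside $E$. By symmetry and continuity, $u'=u$ on $\{u>1\}$. For $t\le1$ it follows that
\[
u'(\gamma_\alpha(t))\ge u'(\gamma_\alpha(2))-(2-t)=t .
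\]
So $u'\ge u$ a.e., and $u'=u$ by symmetry. This completes (i).

\emph{The centre.}
It suffices to show that $(o_k)$ has an accumulation point $o$. Then $u=\sfd(o,\cdot)$ by (i), and $o$ is the only zero of $u$. In case (a), the open set $\{u<1\}$ lies in the compact set $\overline E$. For the other cases, fix $x_0\in X$. By (i), $L=\sup_k\sfd(o_k,x_0)$ is finite, which settles (b). In case (c), the balls $B^-(o_k,1)$ have measure bounded below and lie in $B^-(x_0,L+1)$, which has finite measure. So some point $x$ lies in infinitely many of them. Then infinitely many $o_k$ lie in the relatively compact set $B^+(x,1)$.
\end{proof}

\section{A manifold whose optimal sets have no centre}\label{S:example}

The notation of this section is independent of Sections~\ref{S:loc}--\ref{S:ball}. Let $k=n-2\ge2$ and $X=(0,\infty)\times\R^{k+1}$, which is diffeomorphic to $\R^n$. For a point $(x,z)$ we write
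\[
y=|z|,\qquad u=\sqrt{x^2+y^2},
\]
and we put $\jb t=\sqrt{1+t^2}$. Four parameters are chosen in the following order.
\begin{itemize}
\item $\delta>0$ is small, depending on $n$.
\item $A=N-n$ is any number larger than a constant depending on $n$.
\item $\eta>0$ is small, depending on $n,\delta,A$.
\item $\kappa>0$ is small, depending on all of the above.
\end{itemize}
Constants in $O(\cdot)$ depend only on $n$. Constants in $O_*(\cdot)$, and $c_*>0$, may also depend on $\delta$ and $A$.

\subsection{A weighted Riemannian cone}

For the metric $dy^2+h(y)^2g_{S^k}$ and a function $W(y)>0$, the eigenvalues of $\Ric-A\Hess W/W$ are
\begin{equation}\label{E:R12}
R_1=-k\frac{h''}h-A\frac{W''}W,\qquad
R_2=-\frac{h''}h+(k-1)\frac{1-h'^2}{h^2}-A\frac{h'W'}{hW}.
\end{equation}

\begin{lemma}\label{L:model}
Let $c=1/(2A)$. There are $y_0>0$, a smooth odd function $h$ with $h'(0)=1$, and a smooth even function $W>0$ with the following properties. For $y>0$ we have $h>0$, $0\le yh'/h\le2$ and $W'\ge0$. For $y\ge y_0$ we have $h=cy$ and $W=\sqrt{cy}$. Finally, $R_1,R_2>0$ on $[0,\infty)$.
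\end{lemma}

\begin{proof}
Start from $h=cy+(1-c)\arctan y$ and $W=\sqrt G$, where $G=1+c\jb y$. Then $h$ is concave on $[0,\infty)$, $0<h'\le1$ and $h\le2Gy/\jb y$. Consequently
\[
-\frac{h''}h\ge\frac1{2G\jb y^3},\qquad \frac{W''}W\le\frac c{2G\jb y^3},\qquad
1-h'^2\ge\frac{y^2}{2\jb y^2},\qquad \frac{hh'W'}W\le\frac{cy^2}{\jb y^2}.
\]
So $R_1,R_2\ge(2G\jb y^3)^{-1}$. As $y\to\infty$, the ratios $h/(cy)$ and $W/\sqrt{cy}$ tend to $1$, and their derivatives with respect to $\log y$ tend to $0$. For the pair $(cy,\sqrt{cy})$, both $y^2R_1$ and $y^2R_2$ are positive constants. For large $y_0$ we can therefore pass to this pair by a cut-off on $[y_0/2,y_0]$.
\end{proof}

Define
\[
\hat h=\eta x\,h\Bigl(\frac y{\eta x}\Bigr),\quad w=xW\Bigl(\frac y{\eta x}\Bigr),\quad
g_+=dx^2+dy^2+\hat h^2g_{S^k},\quad \mm=w^A\vol_{g_+}.
\]
The metric $g_+$ and the weight $w$ are smooth on $X$. Call $\{y\le y_0\eta x\}$ the \emph{cap}, and assume $y_0\eta\le\frac12$. Outside the cap, $\hat h=cy$ and $w$ is a constant multiple of $\sqrt{xy}$. By homogeneity,
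\begin{equation}\label{E:volcone}
\mm(\{u<r\})=\theta_0r^N\quad\text{for some }\theta_0\in(0,\infty).
\end{equation}

\begin{lemma}\label{L:plus}
The space $(X,g_+,\mm)$ has $\Ric_N\ge0$.
\end{lemma}

\begin{proof}
Here $\Ric_N=\Ric-A\Hess w/w$, and there are no mixed terms between the $(x,y)$-plane and the sphere. On the plane this tensor equals $-k\Hess\hat h/\hat h-A\Hess w/w$. It annihilates $x\partial_x+y\partial_y$ by homogeneity, and takes the value $R_1/(\eta x)^2>0$ on $\partial_y$. On the sphere its eigenvalue is
\[
\frac{R_2}{(\eta x)^2}-\frac{\hat h_{xx}}{\hat h}-(k-1)\frac{\hat h_x^2}{\hat h^2}-A\frac{\hat h_xw_x}{\hat hw}.
\]
The last three terms vanish outside the cap. In the cap they are $O_*(x^{-2})$, while $R_2\ge c_*$.
\end{proof}

\subsection{A foliation}

Fix a smooth function $\beta$ with $\beta=0$ on $(-\infty,0]$, $0\le\beta'\le3$, and $\beta'=3$ on $[1,\infty)$. Below, $\beta$ and $\beta'$ are evaluated at $\log(y/x)$. Put
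\[
U=x^{1/\delta},\qquad V=e^{\beta},\qquad s=\frac{V^2}U-U,\qquad \zeta=\frac{V^2}{U^2+V^2}.
\]
Then
\begin{equation}\label{E:ds}
-\delta x\,s_x=\Bigl(\frac{V^2}U+U\Bigr)(1+2\delta\beta'\zeta),\qquad y\,s_y=2\beta'\zeta\Bigl(\frac{V^2}U+U\Bigr).
\end{equation}
The level sets of $s$ will be called \emph{leaves}. They are graphs $x=x(y)$ with slope
\[
m=\frac{\mu x}y,\qquad \mu=\frac{2\delta\beta'\zeta}{1+2\delta\beta'\zeta}\in[0,6\delta],
\]
and $m=0$ where $y\le x$. The unit tangent of the profile curve and the unit normal are
\[
\mathbf t=\frac{\partial_y+m\partial_x}{\jb m},\qquad \mathbf n=\frac{\partial_x-m\partial_y}{\jb m}.
\]
With norms taken in $g_+$, define
\[
b=\frac{\delta x}u,\qquad \eps=\frac{\kappa u}{|ds|}.
\]
Since $V\ge1$ and $y/x\le eV^{1/3}$, for $\delta\le\frac16$ we have $u\le4U^\delta V^{1/3}\le4\max\{U,V\}^{1/2}$. By \eqref{E:ds}, $\delta x|ds|\ge\max\{U,V\}$. Therefore
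\begin{equation}\label{E:epsb}
\eps\le16\kappa b .
\end{equation}

To compute at a point $\bar q$, we rescale lengths so that $u(\bar q)=1$. The leaves and the functions $b,\eps$ are left unchanged. Let $q^0$ be the negative multiple of $s$ for which $\ell:=|dq^0|^{-1}$ equals $b$ at $\bar q$. Let $q^1,\dots,q^{n-1}$ be normal coordinates at $\bar q$ on the leaf $L$ through $\bar q$, extended to be constant along $\mathbf n$. Latin indices run from $1$ to $n-1$, and $\alpha$ runs from $0$ to $n-1$. Then
\[
g_+=\ell^2(dq^0)^2+g_{ij}\,dq^idq^j,\qquad \partial_0=\ell\,\mathbf n .
\]
Let $\mathcal R=\Ric^L-A\Hess^Lw/w$.

\begin{lemma}\label{L:leaves}
The following hold at $\bar q$.
\begin{enumerate}
\item[(a)] The first and second derivatives of $\log\ell$, $\log b$, $\log\eps$ and $\log u$ are $O(1)$.
\item[(b)] Outside the cap, $\partial_0g_{ij}$ and $\partial_\alpha\partial_0g_{ij}$ are $O(b^2)$; $\partial_0\log w$ and $\partial_\alpha\partial_0\log w$ are $O(\delta)$; $\partial_i\log w=O(1/y)$; and $\mathcal R\ge A/(8y^2)$.
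\item[(c)] In the cap, $\partial_0g_{ij}$ and $\partial_0\log w$ are $O_*(1)$; $\partial_\alpha\partial_0g_{ij}$, $\partial_\alpha\partial_0\log w$ and $\partial_i\log w$ are $O_*(1/\eta)$; and $\mathcal R\ge c_*/\eta^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
A prime denotes differentiation along $\mathbf t$. The Hessian on $L$ of a function $f(x,y)$ has eigenvalues $f''$ and $f'\hat h'/\hat h$.

\emph{The region $y\le x$.}
The leaves are $\{x=\mathrm{const}\}$ and $|ds|=(U+U^{-1})/(\delta x)$. Each function in (a) is a multiple of $\log u$ plus a function of $x$ whose derivatives along $\delta x\partial_x$ are $O(1)$. Since $u'=y$ and $0\le y\hat h'/\hat h\le2$, (a) follows. Outside the cap the leaf metric is independent of $x$ and $w\propto\sqrt{xy}$. This gives (b), by \eqref{E:R12}. In the cap, $w/x$ and the Cartesian coefficients of the leaf metric are fixed smooth functions of $z/(\eta x)$, which ranges in a compact ball. So (c) follows by scaling from Lemma~\ref{L:model}.

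\emph{The region $y\ge x$.}
Let $D_1=\delta x\partial_x$ and $D_2=y\partial_y$. Call a function \emph{tame} if it is $O(1)$ on this region, and so is each of its iterated derivatives along $D_1,D_2$. We have
\[
D_1\zeta=-2\zeta(1-\zeta)(1+\delta\beta'),\qquad D_2\zeta=2\zeta(1-\zeta)\beta' .
\]
So $x/y$, $u/y$, $\beta'$, $\zeta$, $\mu/\delta$ and $m/b$ are tame. By \eqref{E:ds}, so are the first derivatives along $D_1,D_2$ of the functions in (a) and of $\log(\ell/(\delta x))$. Moreover
\[
u\,\mathbf t=\frac{u}{y\jb m}\Bigl(D_2+\frac\mu\delta D_1\Bigr),\qquad
\partial_0=\frac{\ell}{\delta x}\cdot\frac1{\jb m}\Bigl(D_1-\frac{\delta mx}yD_2\Bigr),
\]
and $\ell=\delta x$ at $\bar q$. This proves (a) and the bounds on $\log w$.

The tensor $\partial_0g_{ij}$ is $2\ell$ times the second fundamental form of the leaves. Up to sign, the principal curvatures are $(\arctan m)'$ and $m/(y\jb m)$. Both are tame multiples of $b/u$. Since also $\hat h'/\hat h=O(1)$, the bounds on $g_{ij}$ follow. Finally,
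\[
y'=1+O(\delta),\quad y''=\frac{O(\delta)}y,\quad \frac{w'}w=\frac{(1+\mu)y'}{2y},\quad \frac{w''}w=\frac{-1+O(\delta)}{4y^2}.
\]
By \eqref{E:R12}, used with arc length, the eigenvalues of $y^2\mathcal R$ are at least $A/4-O(A\delta)$ and $4A^2-O(A)$.
\end{proof}

\subsection{The Finsler structure}

Fix a smooth function $\Phi_0>0$ with $\Phi_0''>0$, $\Phi_0(r)=r^{-2}$ for $r\le-3$, and $\Phi_0(r)=r^2$ for $r\ge1$. It exists because the chord slope $\frac29$ lies between the end slopes $\frac2{27}$ and $2$. Fix a smooth $\psi:\R\to[0,1]$ that vanishes on $(-\infty,-2]$ and equals $1$ on $[-1,\infty)$. Put
\[
\Phi(r,\eps)=\eps^2r^2+(1-\eps^2)\psi(\eps r)\Phi_0(r).
\]
For small $\eps$ and $-2/\eps\le r\le1$, the function $\Phi$ is comparable to $\eps^2\jb r^2+\jb r^{-2}$. In this range, with constants independent of $\eps$,
\begin{equation}\label{E:Phi}
\Phi\le5,\qquad |\partial_r^j(\eps\partial_\eps)^l\Phi|\le C_{jl}\,\Phi\jb r^{-j},\qquad \partial_r^2\Phi\ge C^{-1}\Phi\jb r^{-2}.
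\end{equation}
For the last bound, note that $\partial_r^2\Phi=2\eps^2+O(\eps^4)$ where $-2\le\eps r\le-1$.

For a covector $p$, let $P=p(\mathbf n)$, and let $Q$ be the norm of the restriction of $p$ to the leaf. Define
\begin{equation}\label{E:F}
F^*(p)^2=2H(p)=Q^2\bigl(1+b^2\Phi(r,\eps)\bigr),\qquad r=\frac P{bQ},
\end{equation}
extended by continuity to $Q=0$. There are three kinds of non-zero covectors.
\begin{itemize}
\item \emph{Fast}: $P>bQ$. Here $2H=Q^2+P^2$ is dual to $g_+$.
\item \emph{Slow}: $\eps P<-2bQ$. Here $2H=Q^2+\eps^2P^2$ is dual to a Riemannian metric $g_-$.
\item \emph{Intermediate}: $Q>0$ and $-2/\eps\le r\le1$.
\end{itemize}
In particular $H$ is smooth and positive off the zero section. Strong convexity and $\Ric_N$ depend only on the germ of $H$ at a covector, so the three kinds can be treated separately. Lemma~\ref{L:plus} covers the fast ones.

\begin{lemma}\label{L:minus}
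The space $(X,g_-,\mm)$ has $\Ric_N>0$.
\end{lemma}

\begin{proof}
In the coordinates at $\bar q$ we have $\eps/\ell=\eps_0u$ for a constant $\eps_0$, and $\eps_0\le16\kappa$ by \eqref{E:epsb}. With $\tau=q^0/\eps_0$,
\[
g_-=u^{-2}d\tau^2+g_{ij}\,dq^idq^j,\qquad \mm=w^A\eps\vol_{g_-}.
\]
By Lemma~\ref{L:leaves}, every first or second derivative of $g_{ij}$, $\log u$, $\log w$, $\log\eps$ that involves $\tau$ is at most $C(n,\delta,A,\eta)\kappa$. All first derivatives are at most $C(n,\delta,A,\eta)$. Up to an error $C(n,\delta,A,\eta)\kappa$, we may thus compute $\Ric_N$ at $\bar q$ as if nothing depended on $\tau$. The metric is then a warped product over $L$ with warping function $1/u$, and the mixed terms vanish.

On $TL$ we obtain
\[
\mathcal R-u\Hess^L(1/u)-\Hess^L\log\eps-2\,d\log w\cdot d\log\eps-A^{-1}(d\log\eps)^2 .
\]
This is at least $A/(8y^2)-O(1/y)$ outside the cap, and at least $c_*\eta^{-2}-O_*(1/\eta)$ in the cap. In both cases it is at least $1$.

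In the normal direction, since $u(\bar q)=1$, we obtain
\[
(u^2/2)''-3u'^2+u'\Bigl(k\frac{\hat h'}{\hat h}+A\frac{w'}w+\frac{\eps'}\eps\Bigr).
\]
Outside the cap, $u'=y(1+O(\delta))$. So $Au'w'/w\ge A/4$, and the other terms are $O(1)$. In the cap, $(u^2/2)''=1$ and $u'=y=O_*(\eta)$, and the three terms in the bracket are non-negative. In both cases the expression is at least $\frac12$. It remains to take $\kappa$ small.
\end{proof}

\subsection{Curvature in the intermediate directions}

We use a coordinate formula for the curvature of a Hamiltonian; compare \cite{Oh14}. Let $G=H_{pp}$ be positive definite, let $B$ be the Jacobian matrix of $H_p$ with respect to $q$, and put
\[
\Theta=G^{-1/2}\bigl(\dot G-BG-GB^{\mathsf T}\bigr)G^{-1/2}.
\]
If $S_0$ is the $S$-curvature of the measure $J\,dq$, then
\begin{equation}\label{E:ham}
\Ric+\dot S_0=\operatorname{tr}(GH_{qq})-\frac d{dt}\operatorname{tr}B-\frac14|\Theta|^2-\frac{d^2}{dt^2}\log J .
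\end{equation}
To see this, let $\phi$ solve $\partial_t\phi+H(d\phi)=0$. Along characteristics, the Bochner formula \cite{OS} reads
\[
\frac d{dt}\Delta\phi=-|\nabla^2\phi|^2-\Ric-\dot S_0 .
\]
With $\Xi=\phi_{qq}$, we also have
\[
\Delta\phi=\operatorname{tr}(B+G\Xi)+\frac d{dt}\log J,\qquad
\dot\Xi=-H_{qq}-B^{\mathsf T}\Xi-\Xi B-\Xi G\Xi .
\]
Maximizing both expressions for $\frac d{dt}\Delta\phi$ over symmetric $\Xi$ gives \eqref{E:ham}.

\begin{proposition}\label{P:mid}
At every intermediate covector, $H_{pp}$ is positive definite and $\Ric_N>0$.
\end{proposition}

\begin{proof}
Use the coordinates at $\bar q$ and normalize $2H=1$, so that $Q=1+O(b^2)$. Write
\[
H=\tfrac12Q^2+\Pi,\qquad Q^2=g^{ij}p_ip_j,\qquad \Pi=\tfrac12b^2Q^2\Phi(r,\eps),\qquad r=\frac{p_0}{\ell bQ}.
\]
A \emph{curvature term} is a term containing a second derivative of $g_{ij}$ with both directions tangent to $L$. In Steps 1--4 we assume that $\bar q$ is outside the cap.

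\emph{Step 1: derivatives of $\Pi$.}
Differentiating $r,b,\ell,\eps$ or $Q$ in $q$ or in $p_i$ multiplies it by a bounded factor. A derivative in $p_0$ acts as $(\ell bQ)^{-1}\partial_r$, and $\ell=b$ at $\bar q$. Let $\partial^I$ be a derivative in $q$ and the $p_i$, of order at most two in $q$. By \eqref{E:Phi} and Lemma~\ref{L:leaves}, apart from curvature terms,
\begin{equation}\label{E:symbol}
\partial_{p_0}^j\partial^I\Pi=O\bigl(b^2\Phi\,(b^2\jb r)^{-j}\bigr),\qquad j+|I|\le3 .
\end{equation}
Put $M=\Phi/(b\jb r)^2=O(b^{-2})$. For $j=0,1,2$ the right-hand side of \eqref{E:symbol} is, respectively,
\[
O(b^2),\qquad O(b\sqrt M)=O(1),\qquad O(M).
\]
Hamilton's equations give $\dot q=O(1)$ and $\dot p=O(b^2)$. Here we use that $\partial_0g_{ij}=O(b^2)$ and $\partial_lg_{ij}=0$ at $\bar q$. Thus a time derivative does not worsen the bounds \eqref{E:symbol}. In particular
\begin{equation}\label{E:accel}
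\dot q^0=O(1),\qquad \ddot q^0=O(1),\qquad \ddot q^i=O(b^2).
\end{equation}
Also $\dot q^i=ap_i$, where $a=2\,\partial H/\partial(Q^2)=1+O(b^2)$. Denote this vector of $TL$ by $\mathbf v$. Then $|\mathbf v|^2\ge\frac12$.

\emph{Step 2: convexity and the term $\Theta$.}
Let $D=\operatorname{diag}(\sqrt M,1,\dots,1)$. By \eqref{E:Phi}, $G_{00}=\partial_r^2\Phi/(2b^2)$ is comparable to $M$. Moreover $G_{0i}=O(b\sqrt M)$ and $G_{ij}=\delta_{ij}+O(b^2)$. Since $b\le\delta$, the matrix $D^{-1}GD^{-1}$ is positive definite, and both it and its inverse are $O(1)$.

By Step 1, $D^{-1}\dot GD^{-1}=O(1)$. The $0$-th row of $B$ is $O(b\sqrt M)$ and the other rows are $O(b^2)$, so $D^{-1}BD=O(1)$. Hence $\Theta=O(1)$. Take $J=\ell\sqrt{\det g_{ij}}$, the density of $\vol_{g_+}$. Then \eqref{E:RicN} also gives $S_0=O(1)$.

\emph{Step 3: the other terms of \eqref{E:ham}.}
Apart from curvature terms, $H_{qq}=O(b^2)$, while $G=O(b^{-2})$. With Step 1, this shows that everything in \eqref{E:ham} except the curvature terms is $O(1)$.

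Now $H$ depends on $g^{ij}$ and $p_i$ only through $Q^2$. So $G_{ij}$ is $a\delta_{ij}$ plus a multiple of $p_ip_j$. The curvature terms therefore add up to
\[
a^2\Bigl(\tfrac12\partial_l\partial_lg^{ij}p_ip_j-\partial_l\partial_ig^{ij}p_lp_j-\tfrac12p_ip_j\partial_i\partial_j\log\det g\Bigr)
\]
plus a multiple of $p_ip_jp_lp_h\partial_l\partial_hg^{ij}$, with summation over repeated indices. The latter expression vanishes in normal coordinates. The bracket is \eqref{E:ham} for the Riemannian manifold $L$, so it equals $\Ric^L(p,p)$. Thus
\[
\Ric+\dot S_0=\Ric^L(\mathbf v,\mathbf v)+O(1).
\]

\emph{Step 4: the weight.}
The $S$-curvature of $\mm$ is $S_0-A\dot w/w$. By \eqref{E:RicN},
\[
\Ric_N=\Ric+\dot S_0-A\frac{\ddot w}w+2S_0\frac{\dot w}w-\frac{S_0^2}A .
\]
By \eqref{E:accel} and Lemma~\ref{L:leaves}(b),
\[
\frac{\dot w}w=O(1/y),\qquad \frac{\ddot w}w=\frac{\Hess^Lw(\mathbf v,\mathbf v)}w+O(\delta/y).
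\]
Since $y\le1$, for $\delta$ small and $A$ large we obtain
\[
\Ric_N\ge\mathcal R(\mathbf v,\mathbf v)-\frac{O(1+A\delta)}y\ge\frac{A/16-O(1+A\delta)}{y^2}>0 .
\]

\emph{Step 5: the cap.}
The bounds on $G$ and $|\mathbf v|$ involve no derivative in $q$, so they are unchanged. Since $b\ge\delta/2$, Lemma~\ref{L:leaves}(c) gives $\partial_0g_{ij}=O_*(b^2)$. Steps 1--3 thus hold with $O_*$ in place of $O$, except for the terms containing $\partial_\alpha\partial_0g_{ij}$. These enter \eqref{E:ham} linearly, with coefficients $O_*(1)$, and so contribute $O_*(1/\eta)$. In Step 4, both $\dot w/w$ and $(\ddot w-\Hess^Lw(\mathbf v,\mathbf v))/w$ are $O_*(1/\eta)$. Hence
\[
\Ric_N\ge\tfrac12c_*\eta^{-2}-O_*(1/\eta),
\]
which is positive for small $\eta$.
\end{proof}

\subsection{The optimal sets}

\begin{proof}[Proof of Theorem~\ref{T:example}]
By Lemmas~\ref{L:plus} and~\ref{L:minus} and Proposition~\ref{P:mid}, formula \eqref{E:F} is dual to a smooth, strongly convex Finsler structure $F$ with $\Ric_N\ge0$.

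The covector $du$ has $Q\le1$ and $P=(1-\mu)x/(u\jb m)>b$, so it is fast. Therefore $F^*(du)=1$, and the rays $t\mapsto tq$ with $u(q)=1$ have unit speed. The covector $ds$ has $Q=0$ and $P<0$, so it is slow, and $F^*(ds)=\eps|ds|=\kappa u$. It follows that $u$, and then $s$, is bounded above on every forward ball. The sets $\{u\le R,\ s\le R\}$ are compact, because $s\ge U^{-1}-U$. Thus $F$ is forward-complete, and $\CD(0,N)$ holds by \cite{Oh09}.

Fix $q_0\in X$. The ball $B^+(q_0,R)$ lies in $\{u<R+u(q_0)\}$. It contains $tq$ whenever $u(q)=1$ and $1\le t<R-\sfd(q_0,q)$. By \eqref{E:volcone} and dominated convergence on $\{u=1\}$, we get $\theta=\theta_0>0$. So (H) holds and $u$ is a cone function. By Theorem~\ref{T:main}, every set $\{u<\rho\}$ attains equality in \eqref{E:iso}. This proves (i).

Suppose a bounded set of positive measure attained equality. Theorem~\ref{T:main}(iii) would give $o\in X$ with $\mm(B^+(o,r))=\theta r^N$ for all $r>0$. But $\mm(B^+(o,r))$ is comparable to $r^n$ as $r\to0$, and $N>n$. This contradiction proves (ii).
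\end{proof}

\end{document}
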